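\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A Short Proof of Homogenization for Brownian Motion in an $N$-scale Periodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
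We consider overdamped Langevin dynamics in a potential with one macroscale and $N$ periodic microscales, all coupled to one another. Duncan and Pavliotis showed that the dynamics converges to a reversible diffusion with multiplicative noise, driven by the free energy. We give a short, self-contained proof of their theorem. The component of a function that oscillates on the scale $\eps^k$ is multiplied by $\eps^k$, both in the unknown and in the equation. This turns a singular perturbation problem into a regular one, and the perturbed test functions are found by solving a single $\eps$-independent equation $N+1$ times. The potential need only be smooth and bounded below.
\end{abstract}

\section{Introduction}

The energy landscapes of proteins and other complex molecular systems are rough on many length scales. The small barriers slow the motion down, and they can also change its equilibrium. A standard model for these effects, which goes back to Zwanzig \cite{Z}, is the overdamped Langevin equation
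\begin{equation}\label{eq:sde}
 dX_t^\eps=-\nabla V^\eps(X_t^\eps)\,dt+\sqrt{2\sigma}\,dW_t,
 \qquad
 V^\eps(x)=V\Big(x,\frac x\eps,\ldots,\frac x{\eps^N}\Big).
\end{equation}
Here $\sigma>0$ is the temperature, $W$ is a Brownian motion in $\R^d$, and $V$ is periodic in its last $N$ arguments. The problem is to describe $X^\eps$ as $\eps\to0$.

The cases $N=1,2$ are treated in the book of Bensoussan, Lions and Papanicolaou \cite[Ch.~3]{BLP}. Potentials that are sums of periodic functions on infinitely many scales were studied by Ben Arous and Owhadi \cite{BO}. For arbitrary $N$ and fully coupled scales, the limit theorem is due to Duncan and Pavliotis \cite[Theorem~2.3]{DP}; a journal version, with Duong, is \cite{DDP}. The proof in \cite{DP} uses the perturbed test function method \cite{K,PSV,PV}, and most of it is spent on constructing the test functions. An expansion in powers of $\eps$ gives $N+1$ coupled equations for $2N$ correctors. The solvability conditions of each equation fix parts of the correctors that earlier equations left free, and these parts have to be followed through a nested induction.

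There is a parallel theory for elliptic equations in divergence form. Allaire and Briane \cite{AB} obtained the reiterated limit by multiscale convergence, and Niu, Shen and Xu \cite{NSX} proved convergence rates. More recently, Niu, Xu and Zhuge \cite{NXZ} constructed multiscale correctors by expanding in the finest scale and inducting on the number of scales, and Shen, Xu and Zhuge \cite{SXZ} treated infinitely many scales. These homogenization theorems give convergence in $L^2$. To deduce a limit theorem for the process from every starting point, one must also handle the oscillating invariant density and bring in estimates of De Giorgi--Nash type that are uniform in $\eps$; see \cite{BM} for a discussion in the case of one scale.

In this paper we give a proof that needs neither the nested induction nor this elliptic theory. It rests on one identity. Split a function of $(x_0,\ldots,x_N)$ into pieces $\Pi_0f,\ldots,\Pi_Nf$ according to the finest variable in which they oscillate, and put $S^\eps=\sum_k\eps^k\Pi_k$. Then $S^\eps$ commutes with the multiscale gradient $D^\eps=\sum_j\eps^{-j}\nabla_{x_j}$, and
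\[
 S^\eps D^\eps=\sum_{j\le k}\eps^{k-j}\,\nabla_{x_j}\Pi_k
\]
contains no negative power of $\eps$. Placing $S^\eps$ on both sides of $D^\eps\cdot(e^{-V/\sigma}D^\eps)$ therefore gives a polynomial in $\eps$. Its constant term is inverted, up to functions of the slow variable, by the $N$ usual cell problems. Each further order is then one more application of the same inverse. The resulting test functions have compact support and satisfy uniform estimates, so the probabilistic part of the proof is short as well, and the growth conditions of \cite{DP} can be dropped.

Several ingredients are borrowed. The martingale framework is that of \cite{K,PSV,BLP,DP}. The constant term of our polynomial is the multiscale limit system of \cite{AB}, and eliminating its variables one at a time is the classical procedure of reiterated homogenization \cite{BLP,AB}. The principle that a function with mean zero on the scale $\eps^k$ should be given the weight $\eps^k$ also appears in \cite{AB}, as an $H^{-1}$ estimate. A decomposition similar to ours, with Gibbs averages in place of Lebesgue averages, is used for bookkeeping in \cite{DP}. The step that we have not found in earlier work is the exact two-sided rescaling \eqref{eq:key}, which removes the hierarchy of solvability conditions.

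The paper has three further sections. Section~\ref{sec:setup} fixes the notation and states the theorem. Section~\ref{sec:properties} shows that the effective coefficients and the two processes are well defined. Section~\ref{sec:proof} proves the convergence.

\section{Setup and Statement of Main Results}\label{sec:setup}

Let $\T^d=\R^d/\mathbb{Z}^d$ and $\X_k=\R^d\times(\T^d)^k$ for $0\le k\le N$. Points of $\X_k$ are written $(x_0,\ldots,x_k)$, and $\nabla_k$ is the gradient in $x_k$. Throughout, $0<\eps\le1$, and $C$ denotes constants that do not depend on $\eps$.

\begin{assumption}\label{ass}
The potential $V:\X_N\to\R$ is smooth and bounded below.
\end{assumption}

\begin{remark}
In \cite[Assumption~2.1]{DP}, $V=V_0(x_0)+V_1(x_0,\ldots,x_N)$ is smooth, $V_1$ is bounded, and $V_0$ tends to $+\infty$ at infinity, has bounded Hessian and satisfies $e^{-V_0}\in L^1$. Every such potential satisfies Assumption~\ref{ass}.
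\end{remark}

Put $a=e^{-V/\sigma}$. The partition function and the free energy are
\[
 Z(x_0)=\int_{(\T^d)^N}a\,dx_1\cdots dx_N,\qquad \Psi=-\sigma\log Z .
\]
Starting from $\cK_N=aI$, define for $k=N,\ldots,1$ a corrector $\theta_k:\X_k\to\R^d$ and a matrix field $\cK_{k-1}$ on $\X_{k-1}$ by
\begin{equation}\label{eq:cell}
 \nabla_k\cdot\big(\cK_k(I+\nabla_k\theta_k)\big)=0,\qquad
 \int_{\T^d}\theta_k\,dx_k=0,\qquad
 \cK_{k-1}=\int_{\T^d}\cK_k(I+\nabla_k\theta_k)\,dx_k .
\end{equation}
The $j$th column of $\nabla_k\theta_k$ is the gradient of the $j$th component of $\theta_k$, and the divergence is taken column by column. (This matrix is written $\nabla_{x_k}\theta_k^\top$ in \cite{DP}.) The effective diffusion tensor is $\cM=\cK_0/Z$. Unwinding the recursion gives
\begin{equation}\label{eq:M}
 \cM(x_0)=\frac1{Z(x_0)}\int_{(\T^d)^N}(I+\nabla_N\theta_N)\cdots(I+\nabla_1\theta_1)\,e^{-V/\sigma}\,dx_N\cdots dx_1 .
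\end{equation}
The homogenized equation is
\begin{equation}\label{eq:hom}
 dX_t^0=-\cM(X_t^0)\nabla\Psi(X_t^0)\,dt+\sigma\nabla\cdot\cM(X_t^0)\,dt+\sqrt{2\sigma\cM(X_t^0)}\,dW_t .
\end{equation}
The generators of \eqref{eq:sde} and \eqref{eq:hom} are
\begin{equation}\label{eq:gen}
 \cL^\eps f=\sigma e^{V^\eps/\sigma}\,\nabla\cdot\big(e^{-V^\eps/\sigma}\nabla f\big),
 \qquad
 \cL^0f=\frac\sigma Z\,\nabla\cdot(Z\cM\nabla f).
\end{equation}

\begin{theorem}[Weak convergence]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\nu$ be any probability measure on $\R^d$.
\begin{enumerate}
\item The equations \eqref{eq:cell} have unique solutions, which are smooth in all variables. The tensor $\cM$ is smooth and symmetric, and $0<\cM\le I$.
\item The equations \eqref{eq:sde} and \eqref{eq:hom} with initial law $\nu$ have pathwise unique solutions $X^\eps$ and $X^0$, defined for all times.
\item For every $T>0$, $X^\eps$ converges weakly to $X^0$ in $C([0,T];\R^d)$ as $\eps\to0$.
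\end{enumerate}
\end{theorem}

Parts 1 and 2 are routine and are proved in Section~\ref{sec:properties}. The substance of Part 3 is the following deterministic statement, which is proved in Section~\ref{sec:test}.

\begin{proposition}[Perturbed test functions]\label{prop:test}
For every $\phi\in C_c^\infty(\R^d)$ there are functions $\phi^\eps\in C_c^\infty(\R^d)$ and a constant $C$ such that
\begin{equation}\label{eq:test}
 \|\phi^\eps-\phi\|_\infty+\|\cL^\eps\phi^\eps-\cL^0\phi\|_\infty\le C\eps,
 \qquad \|\nabla\phi^\eps\|_\infty\le C .
\end{equation}
\end{proposition}

\section{Properties of the Coarse--Grained Process}\label{sec:properties}

\subsection{The effective diffusion tensor}

We begin with the standard solvability result on the torus.

\begin{lemma}\label{lem:poisson}
Let $1\le k\le N$, let $K$ be a smooth, symmetric, positive definite matrix field on $\X_k$, and let $f\in C^\infty(\X_k)$ have mean zero in $x_k$. Then
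\[
 \nabla_k\cdot(K\nabla_k\chi)=f
\]
has a unique weak solution with mean zero in $x_k$. It belongs to $C^\infty(\X_k)$, and it has compact support if $f$ does.
\end{lemma}

\begin{proof}
Fix $y\in\X_{k-1}$ and let $A_y=\nabla_k\cdot(K(y,\cdot)\nabla_k)$. The Lax--Milgram theorem gives a unique mean-zero solution in $H^1(\T^d)$. By elliptic regularity, $A_y$ is an isomorphism between the mean-zero subspaces of $H^{s+2}(\T^d)$ and $H^s(\T^d)$ for every integer $s\ge0$. The map $y\mapsto A_y$ is smooth in operator norm, hence so is $y\mapsto A_y^{-1}$. Thus $y\mapsto\chi(y,\cdot)=A_y^{-1}f(y,\cdot)$ is smooth with values in every $H^s$, and $\chi$ is smooth by Sobolev embedding. Finally, $\chi(y,\cdot)=0$ whenever $f(y,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
Suppose that $\cK_k$ is smooth, symmetric and positive definite, as is the case for $k=N$. Lemma~\ref{lem:poisson} gives a unique smooth $\theta_k$, so $\cK_{k-1}$ is smooth. Put $P=I+\nabla_k\theta_k$. Testing the cell problem with $\theta_k$ gives $\int(\nabla_k\theta_k)^\top\cK_kP\,dx_k=0$, and therefore
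\[
 \cK_{k-1}=\int P^\top\cK_kP\,dx_k
 =\int\cK_k\,dx_k-\int(\nabla_k\theta_k)^\top\cK_k\nabla_k\theta_k\,dx_k .
\]
The first expression is symmetric, and it is positive definite because $\int P\,dx_k=I$. This continues the induction. The second expression gives $\cK_{k-1}\le\int\cK_k\,dx_k$, and so $\cK_0\le ZI$.
\end{proof}

\subsection{Absence of explosion}

Both generators in \eqref{eq:gen} have the form
\begin{equation}\label{eq:L}
 L=\frac\sigma\rho\,\nabla\cdot(\rho M\nabla),
\end{equation}
where $\rho$ is smooth, positive and bounded, and $M$ is smooth and symmetric with $0<M\le I$. Let $B_R$ be the open ball of radius $R$ about the origin. By Schauder theory \cite[Theorems~6.14 and 6.19]{GT}, the problem
\begin{equation}\label{eq:uR}
 Lu_R=u_R\ \text{ in }B_R,\qquad u_R=1\ \text{ on }\partial B_R
\end{equation}
has a unique solution in $C^\infty(\overline{B_R})$. We set $u_R=1$ outside $B_R$.

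The next lemma contains Part 2 of Theorem~\ref{thm:main}. It is a special case of known conservativeness criteria \cite{Ga,Ta,Da}. We include a proof, which combines Khasminskii's test for explosion \cite{Kh} with Gaffney's exponential weight.

\begin{lemma}\label{lem:explosion}
The stochastic differential equation with generator \eqref{eq:L} and noise coefficient $\sqrt{2\sigma M}$ has a pathwise unique global solution. Moreover, $0\le u_R\le1$, and $u_R\to0$ pointwise as $R\to\infty$.
\end{lemma}

\begin{proof}
The coefficients are smooth, so there is a pathwise unique solution up to the explosion time $\zeta=\lim_R\tau_R$, where $\tau_R$ is the exit time from $B_R$. It\^o's formula gives $u_R(x)=\E_xe^{-\tau_R}$. Hence $0\le u_R\le1$, and $u_R$ decreases to $u(x)=\E_xe^{-\zeta}$. The interior estimates \cite[Theorem~6.2]{GT} for \eqref{eq:uR} show that $u$ is continuous. It remains to prove that $u=0$.

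Choose $c>0$ with $\sigma c^2<1$, and let $\eta=e^{-c|x|}-e^{-cR}$. Multiply \eqref{eq:uR} by $\eta^2u_R\rho$, integrate by parts and complete the square:
\[
 \int_{B_R}\eta^2u_R^2\,\rho
 =-\sigma\int_{B_R}\big(\eta^2\nabla u_R+2\eta u_R\nabla\eta\big)\cdot M\nabla u_R\,\rho
 \le\sigma\int_{B_R}|\nabla\eta|^2u_R^2\,\rho .
\]
Since $|\nabla\eta|=ce^{-c|x|}$, dominated convergence as $R\to\infty$ gives $J\le\sigma c^2J$ for the finite integral $J=\int e^{-2c|x|}u^2\rho\,dx$. Thus $J=0$ and $u=0$.
\end{proof}

\section{Proof of Weak Convergence}\label{sec:proof}

We prove Part 3 of Theorem~\ref{thm:main} in three steps.
\begin{enumerate}
\item We rescale the generator and construct the test functions of Proposition~\ref{prop:test}.
\item We apply It\^o's formula to these functions to obtain tightness.
\item We show that every limit point solves the martingale problem for $\cL^0$.
\end{enumerate}

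\subsection{Constructing the test functions}\label{sec:test}

Let $\cC_k=C_c^\infty(\X_k)$. We regard these as nested spaces $\cC_0\subset\cdots\subset\cC_N$ of functions on $\X_N$. For $f\in\cC_N$ write $[f]^\eps(x)=f(x,x/\eps,\ldots,x/\eps^N)$, and let $D^\eps=\sum_{j=0}^N\eps^{-j}\nabla_j$. By the chain rule,
\begin{equation}\label{eq:chain}
 \nabla[f]^\eps=[D^\eps f]^\eps,\qquad
 \cL^\eps[f]^\eps=\big[\sigma a^{-1}D^\eps\cdot(aD^\eps f)\big]^\eps .
\end{equation}

Let $E_k:\cC_N\to\cC_k$ be integration over $x_{k+1},\ldots,x_N$ with respect to Lebesgue measure, so that $E_N$ is the identity. Put
\[
 \Pi_0=E_0,\qquad \Pi_k=E_k-E_{k-1}\quad(1\le k\le N).
\]
Since $E_jE_k=E_{\min(j,k)}$, the $\Pi_k$ are complementary projections. For $k\ge1$, the range of $\Pi_k$ consists of the functions in $\cC_k$ with mean zero in $x_k$. These operators act on vector fields componentwise.

Each $\nabla_j$ commutes with each $E_k$. For $j\le k$ this is differentiation under the integral. For $j>k$ both $\nabla_jE_k$ and $E_k\nabla_j$ vanish, the latter by periodicity. Consequently
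\begin{equation}\label{eq:commute}
 \nabla_j\Pi_k=\Pi_k\nabla_j\ \text{ for all }j,k,\qquad \nabla_j\Pi_k=0\ \text{ for }j>k .
\end{equation}
Now define
\[
 S^\eps=\sum_{k=0}^N\eps^k\,\Pi_k,\qquad\text{so that}\qquad (S^\eps)^{-1}=\sum_{k=0}^N\eps^{-k}\,\Pi_k .
\]
By \eqref{eq:commute},
\[
 G^\eps:=S^\eps D^\eps=D^\eps S^\eps=\sum_{0\le j\le k\le N}\eps^{k-j}\,\nabla_j\Pi_k
\]
is a polynomial in $\eps$ of degree at most $N$, with constant term
\[
 G=\sum_{k=0}^N\nabla_k\Pi_k .
\]
The same holds for the divergence, $G^\eps\cdot F=S^\eps(D^\eps\cdot F)$. We arrive at the identity
\begin{equation}\label{eq:key}
 S^\eps\Big(D^\eps\cdot\big(aD^\eps S^\eps v\big)\Big)=G^\eps\cdot(aG^\eps v)=\sum_{l=0}^{2N}\eps^l\cA_lv,
 \qquad v\in\cC_N .
\end{equation}
The operators $\cA_l:\cC_N\to\cC_N$ do not depend on $\eps$. The only one whose form we need is $\cA_0v=G\cdot(aGv)$.

\begin{lemma}\label{lem:A0}
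The operator $\cA_0$ has the following properties.
\begin{enumerate}
\item[(a)] For every $\phi\in\cC_0$ there is $v\in\cC_N$ with $\Pi_0v=\phi$ and $\cA_0v=\nabla\cdot(\cK_0\nabla\phi)$.
\item[(b)] For every $f\in\cC_N$ there is $v\in\cC_N$ with $\cA_0v-f\in\cC_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\cB_n:\cC_n\to\cC_n$ by $\cB_nv=G\cdot(\cK_nGv)$, so that $\cB_N=\cA_0$. We prove (a) and (b) with $(\cB_n,\cC_n)$ in place of $(\cA_0,\cC_N)$, by induction on $n$. For $n=0$, take $v=\phi$ in (a) and $v=0$ in (b).

Let $n\ge1$. Given $w\in\cC_{n-1}$ and $\chi\in\Pi_n\cC_N$, put
\[
 v=w+\theta_n\cdot Gw+\chi .
\]
Since $Gw$ does not depend on $x_n$, the last two terms lie in the range of $\Pi_n$. Hence
\[
 \Pi_0v=\Pi_0w,\qquad Gv=(I+\nabla_n\theta_n)Gw+\nabla_n\chi .
\]
A vector field $F$ with components in $\cC_n$ equals $\Pi_nF+E_{n-1}F$, so $G\cdot F=\nabla_n\cdot F+G\cdot E_{n-1}F$. Take $F=\cK_nGv$. The first equation in \eqref{eq:cell} evaluates $\nabla_n\cdot F$ and the third evaluates $E_{n-1}F$, and we obtain
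\begin{equation}\label{eq:eliminate}
 \cB_nv=\nabla_n\cdot(\cK_n\nabla_n\chi)+\cB_{n-1}w+G\cdot E_{n-1}(\cK_n\nabla_n\chi).
\end{equation}
For (a), take $\chi=0$ and let $w$ be given by the induction hypothesis. For (b), use Lemma~\ref{lem:poisson} to solve $\nabla_n\cdot(\cK_n\nabla_n\chi)=\Pi_nf$. Then \eqref{eq:eliminate} reads
\[
 \cB_nv-f=\cB_{n-1}w-g,\qquad g=E_{n-1}f-G\cdot E_{n-1}(\cK_n\nabla_n\chi)\in\cC_{n-1}.
\]
By the induction hypothesis, $w$ can be chosen so that this lies in $\cC_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $h=\cL^0\phi\in\cC_0$. We choose $v_0,\ldots,v_N\in\cC_N$, independent of $\eps$, and set
\[
 v=\sum_{m=0}^N\eps^mv_m,\qquad \phi^\eps=[S^\eps v]^\eps,\qquad
 r=\sigma D^\eps\cdot(aD^\eps S^\eps v)-ah .
\]
By \eqref{eq:chain}, $\cL^\eps\phi^\eps-\cL^0\phi=[r/a]^\eps$. By \eqref{eq:key}, $S^\eps r=\sum_{m=0}^{3N}\eps^mr_m$, where the $r_m\in\cC_N$ do not depend on $\eps$, and
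\[
 r_m=\sigma\cA_0v_m+\sigma\sum_{l=1}^m\cA_lv_{m-l}-\Pi_m(ah),\qquad 0\le m\le N .
\]
Take $v_0$ from Lemma~\ref{lem:A0}(a). Since $\Pi_0(ah)=Zh=\sigma\nabla\cdot(\cK_0\nabla\phi)$, this gives $r_0=0$. For $m=1,\ldots,N$ in turn, use Lemma~\ref{lem:A0}(b) to choose $v_m$ with $r_m\in\cC_0$. As $(S^\eps)^{-1}$ is the identity on $\cC_0$,
\[
 r=\sum_{m=1}^N\eps^mr_m+\sum_{m=N+1}^{3N}\ \sum_{k=0}^N\eps^{m-k}\,\Pi_kr_m .
\]
Every power of $\eps$ here is positive, and the coefficients are finitely many fixed functions with compact support. Thus $\|r/a\|_\infty\le C\eps$.

Finally, $S^\eps v$ and $D^\eps S^\eps v=G^\eps v$ are polynomials in $\eps$ with fixed, compactly supported coefficients, and the constant term of $S^\eps v$ is $\Pi_0v_0=\phi$. Hence $\phi^\eps\in C_c^\infty(\R^d)$, $\|\phi^\eps-\phi\|_\infty\le C\eps$ and $\|\nabla\phi^\eps\|_\infty\le C$.
\end{proof}

\subsection{Tightness of measures}

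Fix $T>0$, and let $\tau_R^\eps=\inf\{t\ge0:|X_t^\eps|\ge R\}$. We first show that
\begin{equation}\label{eq:contain}
 \lim_{R\to\infty}\limsup_{\eps\to0}\Prob(\tau_R^\eps\le T)=0 .
\end{equation}
Let $u_R$ solve \eqref{eq:uR} with $L=\cL^0$, and choose $\phi\in C_c^\infty(\R^d)$ equal to $u_R$ on $\overline{B_R}$. By \eqref{eq:test}, $|\cL^\eps\phi^\eps-\phi^\eps|\le C_R\eps$ on $B_R$. Start the process at $x\in B_R$, and apply It\^o's formula to $e^{-t}\phi^\eps(X_t^\eps)$ up to the time $\tau=\tau_R^\eps\wedge T$. Since $u_R\ge0$, with $u_R=1$ on $\partial B_R$, we get
\[
 e^{-T}\,\Prob_x(\tau_R^\eps\le T)\le\E_x\big[e^{-\tau}u_R(X_\tau^\eps)\big]\le u_R(x)+C_R\eps .
\]
The resulting bound is trivial for $x\notin B_R$, where $u_R(x)=1$. Integrating against $\nu$ gives $\limsup_{\eps\to0}\Prob(\tau_R^\eps\le T)\le e^T\int u_R\,d\nu$. Now \eqref{eq:contain} follows from Lemma~\ref{lem:explosion} and dominated convergence.

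Next choose $\psi\in C_c^\infty(\R^d;\R^d)$ with $\psi(x)=x$ on $B_R$. Apply Proposition~\ref{prop:test} to each component, and put $Y_t^\eps=\psi^\eps(X_t^\eps)$. By \eqref{eq:test}, the drift $\cL^\eps\psi^\eps$ and the noise coefficient $\sqrt{2\sigma}\,\nabla\psi^\eps$ of $Y^\eps$ are bounded uniformly in $\eps$. The Burkholder--Davis--Gundy inequality gives
\[
 \E|Y_t^\eps-Y_s^\eps|^4\le C_{R,T}|t-s|^2,\qquad 0\le s,t\le T .
\]
Since $Y_0^\eps$ is uniformly bounded, Kolmogorov's criterion shows that the family $(Y^\eps)$ is tight. On the event $\{\tau_R^\eps>T\}$ we have $\sup_{t\le T}|X_t^\eps-Y_t^\eps|\le C_R\eps$. So, if $\omega_\delta$ denotes the modulus of continuity on $[0,T]$, then for every $\gamma>0$
\[
 \lim_{\delta\to0}\limsup_{\eps\to0}\Prob\big(\omega_\delta(X^\eps)>\gamma\big)
 \le\limsup_{\eps\to0}\Prob(\tau_R^\eps\le T).
\]
Letting $R\to\infty$ and using \eqref{eq:contain}, we see that the left side is zero. The initial law is fixed and $T$ is arbitrary. By the Arzel\`a--Ascoli criterion \cite[Theorem~7.3]{Bi}, $(X^{\eps_n})$ is therefore tight in $C([0,\infty);\R^d)$ for every sequence $\eps_n\to0$.

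\subsection{Identifying the weak limit}

Let $\phi\in C_c^\infty(\R^d)$ and $0\le s<t$, and let $H$ be a bounded continuous function of the path restricted to $[0,s]$. The process $\phi^\eps(X_t^\eps)-\int_0^t\cL^\eps\phi^\eps(X_q^\eps)\,dq$ is a martingale, so \eqref{eq:test} gives
\[
 \left|\,\E\left[H(X^\eps)\Big(\phi(X_t^\eps)-\phi(X_s^\eps)-\int_s^t\cL^0\phi(X_q^\eps)\,dq\Big)\right]\right|\le C\eps .
\]
The expression inside the expectation is a bounded continuous function of the path that does not depend on $\eps$. Hence every weak limit point of $X^\eps$ as $\eps\to0$ solves the martingale problem for $\cL^0$ on $C_c^\infty(\R^d)$, with initial law $\nu$.

A continuous solution of this martingale problem is a weak solution of \eqref{eq:hom} \cite[Section~5.4]{KS}. Pathwise uniqueness holds by Lemma~\ref{lem:explosion}, and it implies uniqueness in law by the Yamada--Watanabe theorem \cite[Proposition~5.3.20]{KS}. Every limit point therefore has the law of $X^0$. Together with tightness, this proves Part 3 of Theorem~\ref{thm:main}.\qed

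\end{document}
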